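\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}[1]{{\mathbf P}^{#1}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\prf}{\noindent{\em Proof}. }
\newcommand{\prfend}{\hfill$\blacksquare$\par\bigskip}

\begin{document}
\title{Conditions imposed by fat points on a plane curve and on its strict
transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gimigliano, Harbourne and Id\`a showed that the superfluous conditions which fat
points impose on the cotangent bundle of $\PP2$ along a rational curve can be
counted on the strict transform of the curve. We give a short proof of their
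theorem, by observing that the fat points cut out the same ideal on the two
curves.
\end{abstract}

\section{Introduction}\label{intro}

This note is about an obstruction to the minimal generation of ideals of fat
points in the plane. Let $K$ be an algebraically closed field of any
characteristic, let $P_1,\ldots,P_n$ be distinct points of $\PP2$, and let
$m_1,\ldots,m_n\geq0$ be integers. The {\it fat point\/} scheme $Z=\sum m_iP_i$
has homogeneous ideal $I(Z)=\bigcap I(P_i)^{m_i}$ in $R=K[x_0,x_1,x_2]$. The
minimal generators of $I(Z)$ of degree $k+1$ are counted by the cokernel of the
multiplication map
$$\mu_k:I(Z)_k\otimes R_1\to I(Z)_{k+1},$$
so one would like to know what can prevent $\mu_k$ from having maximal rank.

For general points, Gimigliano, Harbourne and Id\`a \cite{GHI1} conjecture an
answer in terms of rational curves $C$ and the cotangent bundle $\Omega$ of
$\PP2$. They consider two restriction maps for sections of $\Omega(k+1)$: a map
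$\beta$ on $C$, and a map $\theta$ on the strict transform $\tilde C$ of $C$ in
the blow up of the points (see Definition \ref{maps}). The cokernel of $\beta$
gives a lower bound for that of $\mu_k$, while the cokernel of $\theta$ can be
read off from a splitting type on $\tilde C\cong\PP1$. Their theorem
\cite[Theorem 5.2]{GHI1} says that, under two numerical hypotheses, $\beta$ and
$\theta$ have isomorphic cokernels. It yields the ``if'' direction of their
Conjecture 6.1.

The proof in \cite{GHI1}, which is the only earlier one we know of, measures the
difference between the sources of $\beta$ and $\theta$, and the difference
between their targets, by two torsion sheaves. The length of the first is found
from the genus formula, and that of the second from a lemma computing the length
of $C\cap Z$. The two sheaves are then shown to be isomorphic, and the snake
lemma is applied. A further dimension count gives the last clause of the theorem.

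\medskip Here we compare ideals instead. The ideal sheaf of the fat points on $C$
is the direct image of the one on $\tilde C$ (Lemma \ref{ideals}), and so the two
cokernels are $H^1$ of one and the same sheaf. No lengths or genera have to be
computed, and there is no diagram to chase. Taking $H^0$ identifies the kernels as
well, which gives the last clause. The full statement is Theorem \ref{main}, and
the application to $\mu_k$ is Corollary \ref{mu}.

\medskip The ingredients are not new. The local computation in Lemma \ref{ideals}
is the classical one showing that the $(r-1)$-st power of the maximal ideal of an
$r$-fold point lies in the conductor of its blow up; compare \cite[\S7.2]{F}. It
belongs to Northcott's theory of the first neighbourhood ring (\cite{N}; see also
\cite{L}, \cite{M}). The translation of $\mu_k$ into a question about $\Omega$ is
taken from \cite{GHI1}, where the method is attributed to Hirschowitz. The
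computation of kernels and cokernels on $\tilde C$ from the splitting type is in
\cite{GHI1} and \cite[\S2.3]{GHI2}. Our contribution is only the observation that
the classical computation proves the theorem directly. No result of these papers
is assumed below.

\section{Preliminaries}\label{prelims}

Throughout, $k$ is a positive integer. The points $P_i$ need not be general. Let
$p:X\to\PP2$ be their blow up, let $E_i=p^{-1}(P_i)$, and put
$\tilde Z=\sum m_iE_i$.

Let $C\subset\PP2$ be an integral curve of degree $d$, with multiplicity
$r_i\geq0$ at $P_i$ and strict transform $\tilde C=p^*C-\sum r_iE_i$. The induced
map $\nu:\tilde C\to C$ is finite, and it is an isomorphism away from the $P_i$.
We regard $\OO_C\subset\nu_*\OO_{\tilde C}$ as sheaves of rational functions on
$C$. We write
$$\JJ\subset\OO_C\qquad\hbox{and}\qquad
\tilde\JJ=\OO_{\tilde C}(-\tilde Z)\subset\OO_{\tilde C}$$
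for the ideal sheaves of the schemes $C\cap Z$ and $\tilde C\cap\tilde Z$, and we
set $V=\Omega(k+1)|_C$. Thus $\nu^*V=p^*\Omega(k+1)|_{\tilde C}$.

When $\tilde C$ is smooth and rational, the {\it splitting type\/} $(a,b)$ of $C$
is defined by
$$p^*\Omega(1)|_{\tilde C}\cong\OO_{\PP1}(-a)\oplus\OO_{\PP1}(-b),\qquad a\leq b.$$
The {\it expected dimension\/} of the cokernel of a linear map $U\to W$ is
$\max(0,\dim W-\dim U)$. It is a lower bound for the actual dimension, attained
exactly when the map has maximal rank, i.e., is injective or surjective.

\begin{remark}\label{vanishing}\rm
If $d\leq k+2$, then $H^1(C,V)=H^1(\tilde C,\nu^*V)=0$. Indeed, the Euler sequence
$$0\to\Omega(j)\to\OO_{\PP2}(j-1)\otimes R_1\to\OO_{\PP2}(j)\to0\eqno(*)$$
gives $H^1(\Omega(j))=0$ for $j\neq0$ and $H^2(\Omega(j))=0$ for $j\geq-1$. The
first vanishing therefore follows from
$0\to\Omega(k+1-d)\to\Omega(k+1)\to V\to0$. The second follows from the first,
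because $\nu$ is finite and $(\nu_*\nu^*V)/V$ has finite support.
\end{remark}

\begin{lem}\label{ideals}
If $r_i-1\leq m_i$ for all $i$, then $\nu_*\tilde\JJ=\JJ$.
\end{lem}

\prf It is enough to compare the stalks at a point $P=P_i$ lying on $C$. Put
$m=m_i$, $r=r_i$ and $A=\OO_{C,P}$. Choose affine coordinates $x,y$ centered at
$P$ such that the line $x=0$ is not in the tangent cone of $C$. Then $C$ has an
equation
$$\sum_{j=0}^r c_j\,x^{r-j}y^j=0,\qquad c_j\in K[x,y],\quad c_r(P)\neq0.$$
Over a small affine neighbourhood of $P$ on which $c_r$ is a unit, $X$ is given by
$xv=yu$ with $[u:v]\in\PP1$, and $\tilde C$ is cut out on $X$ by
$\sum c_ju^{r-j}v^j=0$. So there $\tilde C$ lies in the affine chart $u\neq0$, in
which $E_i$ has equation $x=0$. Setting $t=v/u=y/x$, we see that
$(\nu_*\OO_{\tilde C})_P=A[t]$ and $(\nu_*\tilde\JJ)_P=x^mA[t]$.

The relation $\sum c_jt^j=0$ has degree $r\leq m+1$ and its leading coefficient is
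a unit of $A$. Hence $1,t,\ldots,t^m$ span $A[t]$ over $A$, and
$$x^mA[t]=Ax^m+Ax^{m-1}y+\cdots+Ay^m=(x,y)^mA,$$
which is $\JJ_P$.
\prfend

\section{Superfluous conditions on a curve and on its strict transform}
\label{comparison}

The following maps and numbers are those of \cite[Definitions 4.1 and 5.1]{GHI1}.

\begin{defn}\label{maps}\rm
Let
$$\beta:H^0(C,V)\to H^0(V|_{C\cap Z}),\qquad
\theta:H^0(\tilde C,\nu^*V)\to H^0(\nu^*V|_{\tilde C\cap\tilde Z})$$
be the restriction maps. We write $\gamma=\gamma(C,Z,k)$ for the expected
dimension of $\cok\beta$, and $\delta_0=\delta_0(C,Z,k)$ for the dimension of
$\cok\theta$.
\end{defn}

\begin{thm}[Gimigliano, Harbourne, Id\`a]\label{main}
Suppose that $\tilde C$ is smooth and rational, that $d\leq k+2$, and that
$r_i-1\leq m_i$ for all $i$. Then
$$\cok\beta\cong\cok\theta.$$
Consequently $\delta_0\geq\gamma$, and $\delta_0=\gamma$ exactly when $\cok\beta$
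has the expected dimension. This is the case whenever
$\sum r_im_i-dk+a-1\geq0$.
\end{thm}

\prf By Lemma \ref{ideals} and the projection formula,
$V\otimes\JJ\cong\nu_*(\nu^*V\otimes\tilde\JJ)$. Since $\nu$ is finite,
$$H^q(C,V\otimes\JJ)\cong H^q(\tilde C,\nu^*V\otimes\tilde\JJ)
\qquad\hbox{for all }q.$$
For $q=0$ the two sides are $\ker\beta$ and $\ker\theta$. For $q=1$ they are
$\cok\beta$ and $\cok\theta$, by the cohomology sequences of the two restrictions
and Remark \ref{vanishing}. Thus $\delta_0=\dim\cok\beta$, and the comparison with
$\gamma$ follows from the definition of $\gamma$.

Finally, put $e=dk-\sum r_im_i$. As $\tilde C\cdot\tilde Z=\sum r_im_i$, we have
$$\nu^*V\otimes\tilde\JJ\cong\OO_{\PP1}(e-a)\oplus\OO_{\PP1}(e-b).\eqno(**)$$
The last inequality in the statement says that $e<a$. This bundle then has no
nonzero sections, so $\beta$ is injective and its cokernel has the expected
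dimension.
\prfend

\begin{remark}\label{extra}\rm
The proof gives slightly more. By $(**)$, $\ker\beta\neq0$ if and only if
$e\geq a$, and $\cok\beta\neq0$ if and only if $e\leq b-2$. So, under the
hypotheses of the theorem, $\delta_0>\gamma$ if and only if $a\leq e\leq b-2$.
Moreover, the isomorphisms of kernels and of cokernels did not use that $\tilde C$
is smooth or rational. They hold for every integral plane curve $C$ with
$r_i-1\leq m_i$ for all $i$, and every vector bundle $V$ on $C$ with $H^1(C,V)=0$.
\end{remark}

For completeness we deduce the application to ideal generation,
\cite[Corollary 5.3]{GHI1}.

\begin{cor}\label{mu}
In the situation of Theorem \ref{main}, suppose also that $h^1(\II_Z(k))=0$. Then
$$\dim\cok\mu_k\ \geq\ \delta_0=\max(0,a-e-1)+\max(0,b-e-1),$$
where $e=dk-\sum r_im_i$. In particular, $\mu_k$ does not have maximal rank if
$\delta_0$ exceeds the expected dimension of $\cok\mu_k$.
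\end{cor}

\prf The formula for $\delta_0$ is obtained by taking $h^1$ in $(**)$. Tensor the
locally split sequence $(*)$, for $j=k+1$, with $\II_Z$. Since
$h^1(\II_Z(k))=0$, we get $\cok\mu_k\cong H^1(\Omega(k+1)\otimes\II_Z)$. Since
$H^1(\Omega(k+1))=0$, this is the cokernel of
$$\rho:H^0(\Omega(k+1))\to H^0(\Omega(k+1)|_Z).$$
Restriction of sections from the finite scheme $Z$ to $C\cap Z$ is surjective, and
it carries the image of $\rho$ into the image of $\beta$. Hence $\cok\rho$ maps
onto $\cok\beta$, which has dimension $\delta_0$ by Theorem \ref{main}.
\prfend

We close with two examples showing that neither numerical hypothesis of the
theorem can be relaxed by one. In both, $k=1$.

\begin{example}\rm
Let $C$ be an integral cubic with a node at $P_1$ and passing through $P_2$, and
take $(m_1,m_2)=(0,3)$. Then $d=k+2$, but $m_1=r_1-2$. The pullback of $(*)$ with
$j=1$ shows that $a+b=3$, and that $a\geq1$ because no linear form vanishes on
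$C$. So $(a,b)=(1,2)$ and $e=0$, and $(**)$ gives $\delta_0=1$. On the other hand,
the source $H^0(V)\cong H^0(\Omega(2))$ of $\beta$ has dimension $3$ and its
target has dimension $6$. Thus $\dim\cok\beta\geq\gamma=3>\delta_0$.
\end{example}

\begin{example}\rm
Let $C$ be an integral quartic with nodes at $P_1,P_2,P_3$, and let
$Z=P_1+P_2+P_3$. Then $m_i=r_i-1$, but $d=k+3$. Here $e=-2$, $a\geq0$ and $a+b=4$.
So $\theta$ is an injection of a space of dimension $(5-a)+(5-b)=6$ into one of
dimension $12$, and $\delta_0=6$. The target of $\beta$ has dimension $6$, and
$\beta\neq0$ because $\Omega(2)$ is globally generated. Thus
$\dim\cok\beta<\delta_0$.
\end{example}

\end{document}
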